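\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\tal}{\tilde\alpha}
\newcommand{\tp}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
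\numberwithin{equation}{section}

\begin{document}

\title{Classification of K-matrices for quantum supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the invertible solutions of the constant reflection equation for the quantum supergroup of any symmetrizable contragredient Lie superalgebra, with any Borel subalgebra and in any faithful irreducible representations. Up to scalars, the solutions, even or not, are in bijection with graded Satake diagrams whose parameters satisfy explicit polynomial equations. The isotropy subalgebra of a solution is the spherical coideal subalgebra of its diagram. For even solutions and all basic Lie superalgebras, including the exceptional ones, we reduce the equations to a list of local selection rules.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper classifies invertible solutions of the constant Reflection Equation (RE) for quantum supergroups. Such solutions, called K-matrices, serve as points of quantum homogeneous spaces. Their isotropy subalgebras gave the first quantum symmetric pairs \cite{NS}, which were later defined through Satake diagrams \cite{Let,K}. In the non-graded case, the passage from a diagram to a K-matrix is well understood \cite{BW,BK,RV,AV}. Much less is known in the opposite direction. Regelskis and Vlaar conjectured that all invertible solutions in the vector representation come from generalized Satake diagrams \cite{RV}. The complete lists of solutions known to us were found by solving the RE entry by entry. This was done for the natural representation of $\mathfrak{gl}(N)$ in \cite{M} and of $\mathfrak{gl}(m|n)$ in \cite{AMS1,AM}. Ortho-symplectic K-matrices of small size are computed in \cite{RS}.

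Algethami, Mudrov and Stukopin \cite{AMS} introduced quantum super-spherical pairs for general linear and ortho-symplectic superalgebras with a particular Borel subalgebra. They found K-matrices for some of their diagrams and conjectured K-matrices for the others. They also observed that the classification problem was open for orthogonal and symplectic algebras even without a grading. Their sequel \cite{AMS2} lists the diagrams for all Borel subalgebras at the classical level. Quasi K-matrices are constructed in \cite{KY} for diagrams without black nodes, and in \cite{Shen,SW} for diagrams whose black nodes are even. These constructions start from a diagram. They do not show that a K-matrix must come from one.

\subsection{Current work}

Let $\g$ be a symmetrizable contragredient Lie superalgebra with any choice of simple roots. We study the RE for a linear bijection $K\colon V\to W$ between faithful irreducible modules of lowest and of highest weight. This includes the untwisted and twisted equations in finite dimensional modules.

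Our main result, Theorem \ref{main}, is a bijection between the solutions up to scalars and the admissible Satake data $(\theta,c,s)$ such that $\theta$ takes the weights of $V$ onto those of $W$. Here $\theta$ is an involution encoded in a decorated Dynkin diagram, and $c,s$ are mixture parameters. Admissibility is one explicit polynomial equation for each Serre relation, and it does not involve $V$ or $W$. The theorem also identifies the isotropy subalgebra of $K$ with the coideal subalgebra of the datum. Black nodes may be odd, and $K$ need not be even.

For basic $\g$ and even $K$, Theorem \ref{rules} turns admissibility into eight local selection rules. It covers $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;\al)$, $G(3)$ and $F(4)$ with all their Borel subalgebras. When all simple roots are even, the two theorems give the classification by generalized Satake diagrams expected in \cite{RV}. For non-even $K$ and for infinite dimensional $\g$ we leave admissibility in the form of polynomial equations. We do not treat degenerate solutions or spectral parameters.

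The key step is Lemma \ref{gauss}. A Bruhat decomposition of the numerical matrix $K$ induces a Gauss decomposition of its L-operator. Since the latter decomposition is unique, both factors have entries in the isotropy subalgebra. The diagonal entries give $\theta$, and the neighbouring entries give the mixed generators. Conversely, we obtain $K$ by comparing two parabolic Verma modules over the coideal subalgebra. Neither direction uses a Weyl group, Lusztig automorphisms or complete reducibility.

Several ingredients come from earlier work. Coideal subalgebras were extracted from L-operators in \cite{NS,KS}, and the Bruhat position of a solution is akin to the shapes of \cite{DM}. The proof of Theorem \ref{flat} adapts the argument of Letzter and Kolb for deformed Serre relations \cite{Let,K}. Our notion of admissibility extends the parameter condition of Kolb and Yakimov \cite{KY} to diagrams with black nodes; a related contraction formula appears in \cite{CRZ}. Conditions like our rule 3 are known from characters of non-graded coideal subalgebras \cite{BB,Sch}.

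\section{Preliminaries}

\subsection{Quantum supergroups}

Let $\Bbbk$ be a field of characteristic zero, $\mathbb A$ a subfield of $\C$, and $a\mapsto q^a$ an injective homomorphism $(\mathbb A,+)\to\Bbbk^\times$. For example, take $\Bbbk=\C$, $\mathbb A=\mathbb Q$ and $q$ not a root of unity, or $\Bbbk=\C((\hbar))$, $\mathbb A=\C$ and $q=e^\hbar$.

Let $\h^*$ be a finite dimensional $\mathbb A$-space with a non-degenerate symmetric form. Weights are elements of $\La=\h^*\oplus\Z_2$, and the second component $\bar\mu$ of $\mu$ is its parity. Put
$$
\chi(\mu,\nu)=(-1)^{\bar\mu\bar\nu}q^{(\mu,\nu)}.
$$
Fix finitely many simple roots $\al_i\in\La$, $i\in I$, with linearly independent projections to $\h^*$. These data define a contragredient Lie superalgebra $\g$ with a Borel subalgebra. We write $Q=\sum\Z\al_i$, $Q^+=\sum\Z_{\geq0}\al_i$ and $\chi_{ij}=\chi(\al_i,\al_j)$.

Let $\Fc$ be the free algebra on $f_i$, $i\in I$, graded by $|f_i|=\al_i$. Let $J\subset\Fc$ be the radical of the standard bilinear form attached to $(\chi_{ij})$, that is, the ideal of quantum Serre relations. The Hopf algebra $U$ is generated by $E_i$, $F_i$ and group-like elements $k_\mu$, $\mu\in\La$. With $k_i=k_{\al_i}$, the relations are $k_\mu k_\nu=k_{\mu+\nu}$, $p(E)=p(F)=0$ for $p\in J$, and
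$$
k_\mu E_i=\chi(\mu,\al_i)E_ik_\mu,\quad F_ik_\mu=\chi(\mu,\al_i)k_\mu F_i,\quad E_iF_j-F_jE_i=\delta_{ij}(k_i-k_i^{-1}).
$$
The comultiplication is
$$
\Delta(E_i)=E_i\tp1+k_i\tp E_i,\qquad \Delta(F_i)=F_i\tp k_i^{-1}+1\tp F_i .
$$
Thus $U$ is the bosonization of $U_q(\g)$ \cite{Y1}. All tensor products below are ordinary ones, and $\sigma=k_{(0,\bar1)}$ is the parity operator.

We use the following standard facts, which hold for any symmetric bicharacter \cite{Lu,H}. There is a triangular decomposition $U=U^-\tp U^0\tp U^+$ with $U^\pm\simeq\Fc/J$, and $J$ is a coideal for the braided coproduct. We write $U^{\geq0}=U^0U^+$ and $U^{\leq0}=U^-U^0$. For $x\in U^+$,
$$
\Delta(x)=x\tp1+\sum_ir_i(x)k_i\tp E_i+\dots,\qquad xF_i-F_ix=r_i(x)k_i-k_i^{-1}r_i'(x),
$$
where $r_i$, $r'_j$ are commuting skew derivations and $r_i(xy)=xr_i(y)+\chi(\al_i,\wt y)r_i(x)y$. An element killed by all $r_i$, or by all $r_i'$, is a scalar.

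Right coideals are stable under the maps $(\id\tp\psi)\Delta$ with $\psi\in U^*$. The following three instances are read off from the coproduct.
\begin{enumerate}
\item[(C1)] Write $b=\sum y_az_a$, where $\{y_a\}$ is a homogeneous basis of $U^-$ and $z_a\in U^{\geq0}$. If $y_a$ has the largest height that occurs, then $z_a=(\id\tp\psi)\Delta(b)$ for $\psi=y_a^*\tp\epsilon$, where $\epsilon$ is the counit.
\item[(C2)] Let $x\in U^+$. Then $r_i(x)k_{\eta+\al_i}$, and also $k_{\eta+\bt}$ for any maximal weight $\bt\neq0$ of $x$, have the form $(\id\tp\psi)\Delta(xk_\eta)$ with $\psi(U^{\leq0})=0$.
\item[(C3)] If $\psi$ is the coefficient of $k_\eta$, then $(\id\tp\psi)\Delta$ projects $U^{\geq0}$ onto $U^+k_\eta$. It fixes $F_i$ when $\eta=-\al_i$.
\end{enumerate}

Modules are $\La$-graded, with $k_\mu$ acting on the weight $\nu$ by $\chi(\mu,\nu)$. They are the weight supermodules of $U_q(\g)$, and together they separate the elements of $U$. The quasi R-matrix is
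$$
\Theta=\sum y\tp x=1\tp1-\sum_iF_i\tp E_i+\dots\ \in\prod_{\bt\in Q^+}U^-_{-\bt}\tp U^+_\bt .
$$
It defines the braiding
$$
S_{M,M'}(m\tp m')=\chi(\wt m,\wt m')^{-1}\,\Theta(m'\tp m)
$$
whenever the weights of $M$ are bounded above or those of $M'$ are bounded below. This is a natural $U$-linear isomorphism that obeys the hexagon identities.

We call a module \emph{faithful} if no $E_i$ or $F_i$ acts on it by zero and its weights span $\h^*$. If the Cartan matrix is indecomposable and the roots span $\h^*$, every simple module of dimension greater than one is faithful. For $\mathfrak{gl}(m|n)$ one asks in addition that the centre act non-trivially.

\subsection{Levi subalgebras}

Let $X\subset I$. Its nodes are called black and the other nodes white, whatever their parity. The black $E_j,F_j,k_j^{\pm1}$ generate a subalgebra $U_X$ with root lattice $Q_X$. Put $\lv=U_XU^0$ and $\p^\pm=\lv U^\pm$. The \emph{degree} $\deg\bt$ of $\bt\in Q$ is the sum of its white coefficients. Square brackets, as in $U^+[n]$, denote components of a given degree.

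The adjoint action is $\ad(E_j)x=E_jx-k_jxk_j^{-1}E_j$ and $\ad(F_j)x=(F_jx-xF_j)k_j$. For white $m$ let $\Mc_m=\ad(U_X^+)E_m$.

\begin{lemma}\label{levi}
Multiplication identifies $\Mc_m\tp U_X^+$ with the part of $U^+$ of weights in $\al_m+Q_X$. In that part, $\Mc_m$ is the common kernel of the black $r_j$. It is a simple $\lv$-module of lowest weight $\al_m$. The analogous statements hold for $\ad(U_X^-)(F_mk_m)$, of highest weight $-\al_m$, in the algebra generated by all $F_ik_i$.
\end{lemma}
\begin{proof}
The formula for $\ad(E_j)$ shows that multiplication is onto, and the Leibniz rule shows that the black $r_j$ kill $\Mc_m$. Hence $r_j(xz)=xr_j(z)$ for $x\in\Mc_m$, $z\in U_X^+$. This gives injectivity and the description of the kernel.

The space $\Mc_m$ is $\lv$-stable because $\ad(F_j)E_m=0$. Suppose that $x\in\Mc_m$ has weight other than $\al_m$ and is killed by all black $\ad(F_j)$. Then all black $r'_j$ kill $x$, hence they kill $r_m(x)\in U_X^+$. So $r_m(x)=0$ and $x=0$. Therefore every non-zero submodule contains $E_m$. The negative case is proved in the same way, with $\chi^{-1}$ for $\chi$.
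\end{proof}

The annihilator of a module is a graded ideal, so it is $\ad$-stable. It follows that
\begin{equation}\label{nokill}
\text{no non-zero element of }\textstyle\bigoplus_m\Mc_m\text{ annihilates a faithful module.}
\end{equation}

\section{Graded Reflection Equation}

\subsection{K-matrices and their isotropy subalgebras}

From now on $V$ is a faithful simple lowest weight module and $W$ is a faithful simple highest weight module. For a linear map $K\colon V\to W$ put $K_1=K\tp\id$. A \emph{K-matrix} is a linear bijection $K$ such that
\begin{equation}\label{RE}
S_{W,W}\,K_1\,S_{W,V}\,K_1=K_1\,S_{W,V}\,K_1\,S_{V,V}
\end{equation}
as maps $V\tp V\to W\tp W$. It is \emph{even} if it commutes with $\sigma$.

For finite dimensional $V=W$ this is the usual RE. One obtains the twisted equations by taking for $W$ the dual of $V$ or its twist by a diagram automorphism. For even $K$, the graded flip converts \eqref{RE} into the form of \cite{AMS}, where $K$ stands in the second factor and coideals are left ones.

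The \emph{isotropy subalgebra} $B_K$ consists of those $b\in U$ that commute with $K_1\colon V\tp M\to W\tp M$ for every module $M$. It is the largest right coideal of $U$ whose elements satisfy $Kb=bK$, and it is a subalgebra.

Define the L-operator $L_M=S_{W,M}K_1S_{M,V}\colon M\tp V\to M\tp W$. It is the action of a matrix $L=R^WKR^V$ with entries in $U$ and finite columns, where
$$
R^V(m\tp v)=\sum xk_{-\wt v}\,m\tp yv,\qquad R^W(m\tp w)=\sum yk_{-\wt w}\,m\tp xw
$$
and $\Theta=\sum y\tp x$. Equation \eqref{RE} reads $L_WK_1=K_1L_V$. By the hexagon identities,
$$
L_{M'\tp M}=(\id\tp S_{W,M})(L_{M'}\tp\id)(\id\tp S_{M,V}).
$$
Therefore
\begin{equation}\label{LK}
L_{W\tp M}K_1=K_1L_{V\tp M}\quad\text{for every module }M.
\end{equation}

\subsection{Gauss decomposition of the L-operator}

Choose an additive map $\ell\colon Q\to\mathbb R$ that is positive on the simple roots. Choose weight bases $v_1,v_2,\dots$ of $V$ and $w_1,w_2,\dots$ of $W$. We order them so that the weights $\nu_a$ of $v_a$ do not decrease and the weights $\mu_b$ of $w_b$ do not increase with respect to $\ell$. Then $R^V$ and $R^W$ are upper triangular, with diagonal entries $k_{-\nu_a}$ and $k_{-\mu_b}$.

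There is a Bruhat decomposition
$$
K=nTn',\qquad Tv_a=w_{\pi(a)},
$$
where $\pi$ is a bijection, $n$ is invertible upper triangular, and $n'$ is upper unitriangular. To obtain it, add earlier basis vectors to $v_a$ so as to minimize the largest index $\pi(a)$ in its image. Minimality makes $\pi$ injective, and $\pi$ is onto because $K$ is.

Call a pair $a'<a$ an \emph{inversion} if $\pi(a')>\pi(a)$. Both inversions and non-inversions form transitive relations. Solving for the entries by induction on $a-a'$, we get a factorization
$$
n'R^V=C'C
$$
into upper triangular matrices over $U^{\geq0}$. Here $C'$ vanishes at the inversions and has the same diagonal as $R^V$. The matrix $C$ is unitriangular, and its off-diagonal entries lie at the inversions. The matrix
$$
A=R^W\cdot nTC'T^{-1}
$$
is then upper triangular. Its diagonal entries are non-zero multiples of $k_{-\mu_{\pi(a)}-\nu_a}$.

\begin{lemma}\label{gauss}
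If $K$ is a K-matrix, then all entries of $A$ and $C$ belong to $B_K$.
\end{lemma}
\begin{proof}
The matrix $D=TCT^{-1}$ is lower unitriangular, and $D^{\pm1}$ have finite columns. We have $LT^{-1}=AD$. A factorization of this kind is unique over any ring. Indeed, if $AD=\tilde A\tilde D$, then $\tilde A^{-1}A=\tilde DD^{-1}$ is both upper triangular and lower unitriangular.

Now let the entries act on $V\tp M$ and on $W\tp M$, and identify these two spaces by $K_1$. The two images of $L$ coincide by \eqref{LK}. By uniqueness, so do the two images of $A$ and the two images of $D$.
\end{proof}

\subsection{The involution of a K-matrix}

Let $K$ be a K-matrix. Put $\La_K=\{\eta\in\La: k_\eta\in B_K\}$ and $\tf=\La_K\cap\h^*$. Then $\tf$ is the orthogonal complement to the weights of the matrix entries of $K$, so it is a subspace. Since $2\La_K\subset\tf$, the group $\La_K$ equals $\tf\oplus\Z_2$ if $K$ is even and $\tf$ otherwise.

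\begin{propn}\label{theta}
One has $\h^*=\tf\oplus\tf^\perp$. Let $\theta$ be the involution of $\La$ equal to $1$ on $\tf\oplus\Z_2$ and to $-1$ on $\tf^\perp$. Then
$$
K=\sum_{\gm\in Q^+,\ \theta\gm=-\gm}K_\gm,\qquad K_\gm V_\nu\subset W_{\theta\nu+\gm},
$$
and $K_0$ is bijective. In particular, $\theta$ takes the weights of $V$ onto those of $W$, and $\theta Q=Q$.
\end{propn}
\begin{proof}
Call two weights linked if $\chi(\eta,\cdot)$ agrees on them for all $\eta\in\La_K$. The map $K$ respects the classes of linked weights, so we can choose the Bruhat decomposition class by class. Then $\nu=\nu_a$ and $\mu=\mu_{\pi(a)}$ are linked, and $\mu+\nu\in\La_K$ by Lemma \ref{gauss}. For either form of $\La_K$ this forces $\mu$ and $\nu$ to have equal parity. Hence $\mu+\nu\in\tf$ and $\mu-\nu\in\tf^\perp$. The weights of $V$ span $\h^*$, so $\h^*=\tf+\tf^\perp$. The sum is direct by dimension, and $\mu=\theta\nu$.

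Linked weights satisfy $\theta\nu-\theta\nu'=\nu'-\nu$, so $T$ reverses the order given by $\ell$ inside each class. Therefore $K=nTn'$ maps $V_\nu$ to the sum of $W_{\theta\nu+\gm}$ with $\ell(\gm)\geq0$ and $\theta\gm=-\gm$. As $\theta$ does not depend on $\ell$, this holds for every $\ell$, whence $\gm\in Q^+$.

Finally, $\dim V_\nu=\dim W_{\theta\nu}$. In each class, $K$ is an injective map that preserves filtrations by spaces of equal finite dimensions. Its associated graded map $K_0$ is thus bijective.
\end{proof}

\begin{propn}\label{mixed}
For each $i\in I$ one of the following holds.
\begin{enumerate}
\item[(a)] $\theta\al_i=\al_i$, and $B_K$ contains $F_i$ and $E_ik_i^{-1}$.
\item[(b)] $-\theta\al_i\in Q^+$, and $B_K$ contains $F_i+uk_i^{-1}$ for some $u\in U^+$. The only maximal weight of $u$ is $-\theta\al_i$, and $\theta(\bt+\al_i)=-(\bt+\al_i)$ for every weight $\bt$ of $u$.
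\end{enumerate}
\end{propn}
\begin{proof}
Choose $\ell$ smaller on $\al_i$ than on the other simple roots. Choose a non-zero row $b$ of the matrix of $E_i$ in $W$, and let $b'$ be the first column with $(E_i)_{bb'}\neq0$. Only the terms $1\tp1$ and $F_i\tp E_i$ of $\Theta$ contribute to $A_{bb'}$, and the matrix $nTC'T^{-1}$ is upper triangular over $U^{\geq0}$. Hence $A_{bb'}$ is a non-zero multiple of some $F_ik_\eta$ plus an element of $U^{\geq0}$.

By Lemma \ref{gauss} and (C1), we get $k_\eta\in B_K$, hence $k_{-\eta}\in B_K$. By (C3), $B_K$ contains an element $F_i+uk_i^{-1}$ with $u\in U^+$. We may take it to be an eigenvector for conjugation by all $k_\mu$, $\mu\in\tf$. Then $\theta(\bt+\al_i)=-(\bt+\al_i)$ for all weights $\bt$ of $u$. If $\bt\neq0$ is a maximal weight, (C2) gives $k_{\bt-\al_i}\in B_K$, so $\theta$ fixes $\bt-\al_i$. The two conditions imply $\bt=-\theta\al_i$. Thus (b) holds unless $u$ is a scalar.

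Let $u$ be a scalar, and compare homogeneous components in
$$
K(F_i+uk_i^{-1})=(F_i+uk_i^{-1})K.
$$
The term $F_iK_0\neq0$ can only match some $K_\gm F_i$, so $\theta\al_i-\al_i\in Q^+$. This excludes $\theta\al_i=-\al_i$, hence $u=0$. Now $K_0F_i\neq0$ must match some $F_iK_\gm$, so $\al_i-\theta\al_i\in Q^+$. Therefore $\theta\al_i=\al_i$ and $F_i\in B_K$.

It remains to find $E_ik_i^{-1}$ in this case. By Proposition \ref{theta} we may choose the bases so that $T=K_0$, $n=KK_0^{-1}$ and $n'=1$. The off-diagonal entries $(a',a)$ of $R^V$ vanish unless $\nu_a-\nu_{a'}\in Q^+\setminus\{0\}$, and the same follows for $C'$ and $C$. Take $a',a$ with $(F_i)_{a'a}\neq0$ in $V$. Since $\theta\al_i=\al_i$, this pair is an inversion. Hence
$$
k_{-\nu_{a'}}C_{a'a}=R^V_{a'a}=-(F_i)_{a'a}E_ik_{-\nu_a}.
$$
So $C_{a'a}\in B_K$ is a non-zero multiple of $E_ik_i^{-1}$.
\end{proof}

\section{Quantum super-spherical pairs}

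\subsection{Satake data}

Let $\theta$ be an isometric involution of $\h^*$, extended to $\La$ by the identity on $\Z_2$. Let $\tf\subset\h^*$ be its fixed subspace and $X=\{j:\theta\al_j=\al_j\}$. For white $i$ put $\tal_i=-\theta\al_i$.

\begin{definition}
We call $\theta$ a \emph{Satake involution} if each $\tal_i$ is the highest weight of a finite dimensional module $\Mc_{\tau(i)}$, for some white $\tau(i)$. A white node $i$ is \emph{split} if $\tal_i=\al_i$. A \emph{Satake datum} $(\theta,c,s)$ consists of a Satake involution and scalars $c_i\neq0$ and $s_i$ for all white $i$, with $s_i=0$ unless $i$ is split.
\end{definition}

The map $\tau$ is an involution of the white nodes, and $\deg\theta\bt=-\deg\bt$. Split nodes are orthogonal to black ones. The decorated diagram $(X,\tau)$ determines $\theta$ on $Q$. For general linear and ortho-symplectic $\g$ these diagrams are studied in \cite{AMS,AMS2}.

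Fix highest vectors $u_i\in\Mc_{\tau(i)}$. We take $u_i=E_{\tau(i)}$ if $\tal_i=\al_{\tau(i)}$, and $u_i=\ad(E_j)E_{\tau(i)}$ if $\tal_i=\al_{\tau(i)}+\al_j$. Put
$$
B_i=F_i+c_iu_ik_i^{-1}+s_ik_i^{-1}\quad(i\notin X),\qquad B_j=F_j,\quad e_j=E_jk_j^{-1}\quad(j\in X).
$$
Let $B_0^+$ be the algebra generated by the $e_j$ and the $k_\mu$ with $\mu\in\tf$. Let $B$ be generated by $B_0^+$ and all $B_i$, $i\in I$. For $y\in\Fc$, let $y(B)$ be the image of $y$ under $f_i\mapsto B_i$. Let $B^{(d)}$ be the span of $y(B)B_0^+$ with $\deg y\leq d$, and set $B^{(-1)}=0$.

For black $j$, any $i$, and $x\in U^+_\bt$, the defining relations give
\begin{equation}\label{comm}
\begin{aligned}
e_jF_i-\chi_{ij}F_ie_j&=\delta_{ij}\chi_{jj}(1-k_j^{-2}),\\
e_j\,xk_i^{-1}-\chi_{ij}\,xk_i^{-1}e_j&=\chi(\al_j,\bt)^{-1}\bigl(\ad(E_j)x\bigr)k_i^{-1}k_j^{-1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{iwasawa}
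The spaces $B^{(d)}$ are right coideals and form an algebra filtration of $B$. For white $i$,
\begin{equation}\label{cop}
\Delta(B_i)\in B_i\tp k_i^{-1}+B_0^+\tp U.
\end{equation}
Moreover, $B^{(n)}\p^-=U^+[\leq n]\,U^{\leq0}$. In particular $U=B\p^-$, so $B$ is spherical.
\end{lemma}
\begin{proof}
Each $B_i$ is an eigenvector for conjugation by $k_\mu$, $\mu\in\tf$. By \eqref{comm}, $e_jB_i=\chi_{ij}B_ie_j$ for white $i$. This gives the filtration. By Lemma \ref{levi}, the first legs of $\Delta(u_i)-u_i\tp1$ lie in the spaces $U^+_{X,\bt}k_{\tal_i-\bt}$. Since $\tal_i-\al_i\in\tf$, we obtain \eqref{cop} and the coideal property.

Write $U_n=U^+[\leq n]U^{\leq0}$. This space is stable under left multiplication by $\p^-$, and $B^{(n)}\p^-\subset U_n$, with equality for $n=0$. By induction, $B^{(n)}\p^-$ contains $U_{n-1}$ and $B_iU_{n-1}$, hence $u_iU_{n-1}$. The set of $x$ with $xU_{n-1}\subset B^{(n)}\p^-$ is stable under the black $\ad(F_j)$, so it contains every $\Mc_m$. Finally, $U^+[n]=\sum_m\Mc_mU^+[n-1]$.
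\end{proof}

\subsection{Admissibility}

For $y\in U^-$ let $|y|=-\wt y$. Define operators on $U^-$ by summing over the occurrences of $F_m$ in a word $y=y_1F_my_2$:
$$
\partial^\pm_my=\sum\chi(\al_m,|y_2|)^{\pm1}y_1y_2 .
$$
Then $E_my-yE_m=(\partial_m^-y)k_m-(\partial_m^+y)k_m^{-1}$. Let $\hat u_i$ be the operator obtained from $u_i$ by replacing $E_m$ with $-\partial^+_m$ for white $m$, and with $\partial_m^--\partial_m^+$ for black $m$. Put
\begin{equation}\label{b}
b_iy=F_iy+\chi(\al_i,|y|)(c_i\hat u_i+s_i)y\quad(i\notin X),\qquad b_jy=F_jy\quad(j\in X).
\end{equation}
Define a linear functional $\varphi$ on $\Fc$ by
$$
\varphi(f_{i_1}\cdots f_{i_n})=\text{the constant term of }\ b_{i_1}\cdots b_{i_n}1 .
$$
Its values are polynomials in $c$ and $s$.

\begin{definition}
A Satake datum is \emph{admissible} if $\varphi(J)=0$.
\end{definition}

Let $\mathrm{hc}\colon U\to U^0$ be the projection given by the triangular decomposition. Extend the degree to $Q+\tf$ by $\deg\tf=0$. For $y\in\Fc$ with $|y|=\la$, compute $\mathrm{hc}(y(B))$ by acting on $U^-\tp U^0$, the quotient of $U$ by the left ideal generated by the $E_m$. Work modulo $\tf$, so that $k_j\equiv k_j^{-1}$ for black $j$. The terms retained in \eqref{b} all carry $k_{-\la}$. Every other term uses $\partial_m^-$ for some white $m$, which raises the degree of the exponent. Thus:
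\begin{equation}\label{hc}
\parbox{0.85\textwidth}{All $k_\eta$ in $\mathrm{hc}(y(B))$ have $\deg\eta\geq-\deg\la$, and $\varphi(y)$ is the sum of the coefficients of those with $\eta\in-\la+\tf$.}
\end{equation}
In particular, the same sum vanishes on $B^{(\deg\la-1)}$.

\begin{thm}\label{flat}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The datum is admissible.
\item[(ii)] The functional $\varphi$ vanishes on some set of homogeneous generators of the ideal $J$.
\item[(iii)] $p(B)\in B^{(\deg p-1)}$ for every homogeneous $p\in J$.
\end{enumerate}
If they fail, then $B$ contains $k_{-\la}$ for some $\la\in Q$ of positive degree.
\end{thm}
\begin{proof}
By \eqref{hc}, (iii) implies (i), and (i) implies (ii). Suppose that (iii) fails. Choose a counterexample $p$ of least degree $d$ and, subject to that, of least height. The elements satisfying (iii) span an ideal, so we may take $p$ from any given homogeneous generating set. Put $\la=|p|$. We show that $\varphi(p)\neq0$ and $k_{-\la}\in B$.

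If $d=0$, then $p(B)=p(F)=0$, which is impossible. Let $d=1$, with white letter $f_i$. For black $j$ put $[f_j,z]=f_jz-\chi(\al_j,|z|)^{-1}zf_j$. Let $[y,f_i]$ denote the iterated bracket with a polynomial $y$ in black letters. Then
$$
[y,f_i](B)\,k_{|y|+\al_i}=\ad\bigl(y(F)\bigr)(B_ik_i),
$$
and likewise with $F_i$ in place of $B_i$. Write $p=\sum[y_a,f_i]y_a'$. Here $y'_a$ runs over a homogeneous basis of the black subalgebra of $\Fc$ that contains a basis of its intersection with $J$. The terms with $y_a'\in J$ vanish at $B$. For the other terms, Lemma \ref{levi} shows that $\ad(y_a(F))$ kills $F_ik_i$. The vectors $F_ik_i$ and $u_i$ generate simple $U_X$-modules with the same highest weight, because $\chi(\al_j,\tal_i)=\chi(\al_j,-\al_i)$. So $\ad(y_a(F))$ kills $u_i$, and it also kills $1$. Hence $p(B)=0$, again impossible.

Thus $d\geq2$. Put $Z=p(B)$. By \eqref{cop}, modulo $B^{(d-1)}\tp U$ the element $\Delta(Z)$ is a sum of terms $p'(B)\tp p''(F)k_{-|p'|}$. They come from the part of the braided coproduct of $p$ in which $p''$ is black. As $J$ is a coideal, we may assume that each term has $p'\in J$ or $p''\in J$. Minimality of the height gives
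\begin{equation}\label{Z}
\Delta(Z)\in Z\tp k_{-\la}+B^{(d-1)}\tp U .
\end{equation}
This property persists when we change $Z$ by an element of $B^{(d-1)}$.

Let $y_a\in\Fc$ lift a homogeneous basis of $U^-$. By minimality of $d$, the space $B^{(d-1)}$ is spanned by $y_a(B)B_0^+$ with $\deg y_a<d$. In $U^-\tp U^{\geq0}$, the element $y_a(B)$ equals $y_a(F)$ plus terms of smaller height in the first factor. Therefore $B^{(d-1)}\cap U^{\geq0}=B_0^+$.

Write $Z=\sum y_a(F)z_a$ with $z_a\in U^{\geq0}$, and suppose that the largest height that occurs is positive. By (C1) and \eqref{Z}, the coefficients $z_a$ of that height lie in $B_0^+$. They have degree zero, while $Z$ has no component of degree $\leq-d$ because $p(F)=0$. Hence $\deg y_a<d$ for these $a$, and we can subtract the elements $y_a(B)z_a\in B^{(d-1)}$. Repeating this step, we make $Z\in U^{\geq0}$.

Now \eqref{Z} becomes $\Delta(Z)\in Z\tp k_{-\la}+B_0^+\tp U$. By (C3) we may assume that $Z=xk_{-\la}$ with $x\in U^+$. Suppose that $x$ has a maximal weight $\bt\neq0$. Then (C2) gives $k_{\bt-\la}\in B_0^+$, so $\deg\bt=d\geq2$. Some $r_m(x)$ then has a component of positive degree, contrary to $r_m(x)k_{\al_m-\la}\in B_0^+$. So $x$ is a scalar. It is non-zero because $p(B)\notin B^{(d-1)}$, and it equals $\varphi(p)$ by \eqref{hc}.
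\end{proof}

\section{Coideal subalgebras and K-matrices}

Once $X$ is given, we grade $V=\bigoplus_{n\geq0}V[n]$ and $W=\bigoplus_{n\geq0}W[-n]$ by degree, counting from the extreme weights. The spaces $V[0]$ and $W[0]$ are simple $\lv$-modules.

\subsection{The Satake datum of a K-matrix}

\begin{propn}\label{datum}
The involution $\theta$ of a K-matrix $K$ is a Satake involution. There is a unique datum $(\theta,c,s)$ with $B\subset B_K$, and it is admissible. One has $KV[0]=W[0]$. Moreover, $B_K=B+B\sigma$ if $K$ is even, and $B_K=B$ otherwise.
\end{propn}
\begin{proof}
Let $X$ be the set of nodes of type (a) in Proposition \ref{mixed}. The involution $-\theta$ of $Q/Q_X$ preserves the monoid generated by the white simple roots. So it permutes them by some $\tau$, and $\deg\theta\bt=-\deg\bt$. Hence $K_0V[n]=W[-n]$. Each $\gm\neq0$ in Proposition \ref{theta} has positive degree, as $\theta$ is the identity on $Q_X$. Therefore $K$ maps $V[\leq n]$ onto $W[\geq-n]$, and in particular $V[0]$ onto $W[0]$.

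We claim that
\begin{equation}\label{small}
B_K\cap U^{\geq0}\subset U_X^+U^0 .
\end{equation}
If not, (C3) gives $xk_\eta\in B_K$ with $x\in U^+$ of positive top degree. Apply the $r_m$, using (C2), for as long as the top degree stays positive. We arrive at $x=x_0+x_1$, where $\deg x_0=0$ and $x_1\neq0$ is of degree one and is killed by all black $r_j$. By Lemma \ref{levi}, $x_1\in\bigoplus\Mc_m$. The component $V[n]\to W[-n-1]$ of the equality $Kxk_\eta=xk_\eta K$ is $K_0x_1k_\eta=0$. This contradicts \eqref{nokill} and proves the claim.

Let $i$ be white and take $F_i+uk_i^{-1}$ from Proposition \ref{mixed}. Every weight $\bt$ of $u$ has degree $0$ or $1$, and $\theta$ negates $\bt+\al_i$. There is at most one such weight of each degree, since two of them differ by an element of $Q_X$. So $u=u'+u''$, where $u'\neq0$ has weight $\tal_i$ and $u''\in U_X^+$ is homogeneous.

By (C2) and \eqref{small}, the black $r_j$ kill $u'$, so $u'\in\Mc_{\tau(i)}$. By \eqref{comm} and \eqref{small}, the black $\ad(E_j)$ kill $u'$. Thus the simple module $\Mc_{\tau(i)}$ has a highest vector as well as a lowest one. It is therefore finite dimensional, and $u'=c_iu_i$.

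Suppose that $u''$ has weight $\bt\neq0$. The component of $\Delta(u)$ with second leg in $U^+_\bt$ is $k_\bt\tp u''$, so $k_{\bt-\al_i}\in B_K$. But $\bt-\al_i$ has degree $-1$ and cannot be fixed by $\theta$. Hence $u''$ is a scalar $s_i$, and $s_i\neq0$ forces $\theta\al_i=-\al_i$. We have found a datum with $B\subset B_K$.

The algebra $B_K$ contains no $k_\la$ with $\deg\la\neq0$. This and \eqref{small} give the uniqueness of $c_i$ and $s_i$. It also gives admissibility, by Theorem \ref{flat}.

Finally, conjugation by the $k_\mu$, $\mu\in\tf$, separates the weights in $Q_X$. By \eqref{small}, (C2) and (C3), the space $B_K\cap U^{\geq0}$ is spanned by elements $xk_\eta$ with $x\in U^+_{X,\bt}$ and $\eta+\bt\in\La_K$. So it equals $B_0^++B_0^+\sigma$ or $B_0^+$, according as $K$ is even or not. For arbitrary $b=\sum y_a(F)z_a\in B_K$, the coefficients $z_a$ of largest height lie in this space by (C1). Subtracting the corresponding $y_a(B)z_a$ and using induction, we obtain the formula for $B_K$.
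\end{proof}

\subsection{The K-matrices of a Satake datum}

Fix an admissible datum. For a finite dimensional simple $\lv$-module $N$, let $N^\theta$ be the same $U_X$-module with each weight $\nu$ replaced by $\theta\nu$. The algebra $B^{(0)}$ acts identically on $N$ and $N^\theta$. Consider the parabolic Verma modules
$$
\hat V(N)=U\tp_{\p^-}N,\qquad \hat W(N)=U\tp_{\p^+}N^\theta,
$$
and let $V(N)$ and $W(N)$ be their simple quotients.

\begin{propn}\label{exist}
There is a unique $B$-linear map $K^N\colon V(N)\to W(N)$ that is the identity on $N$. It is bijective and takes $V(N)[\leq n]$ onto $W(N)[\geq-n]$. For any two modules $N'$ and $N$, with $V'=V(N')$, $W'=W(N')$, $V=V(N)$ and $W=W(N)$,
\begin{equation}\label{mRE}
S_{W,W'}\,K^N_1\,S_{W',V}\,K^{N'}_1=K^{N'}_1\,S_{W,V'}\,K^N_1\,S_{V',V}.
\end{equation}
\end{propn}
\begin{proof}
Uniqueness follows from $U=B\p^-$. We first construct the map on Verma modules, then prove \eqref{mRE} for them, and then pass to the quotients.

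\emph{Step 1.} Let $Y=B\tp_{B^{(0)}}N$, filtered by the images $Y_n$ of $B^{(n)}\tp N$. There are natural $B$-linear maps from $Y$ to $\hat W(N)$ and to $\hat V(N)$. By Theorem \ref{flat}(iii), the assignment $y(F)\tp v\mapsto y(B)\tp v$ is a well-defined surjection
$$
\hat W(N)[-n]=U^-[-n]\tp_{U_X^-}N\longrightarrow Y_n/Y_{n-1}.
$$
The map $Y\to\hat W(N)$ induces a left inverse to it. Hence $Y\to\hat W(N)$ is an isomorphism of filtered spaces.

By Lemma \ref{iwasawa}, $Y_n$ maps onto $\hat V(N)[\leq n]$. The algebras $U^\pm$ are isomorphic and are free graded right modules over $U_X^\pm$. So $\hat V(N)[n]$ and $\hat W(N)[-n]$ have the same dimension, which is finite because the $\Mc_m$ are finite dimensional. Therefore $Y\to\hat V(N)$ is a filtered isomorphism too. We obtain a $B$-linear filtered isomorphism $K\colon\hat V(N)\to\hat W(N)$ that is the identity on $N$.

\emph{Step 2.} In this step and the next, $V,W,V',W'$ denote the Verma modules, and $K'\colon V'\to W'$ is the map attached to $N'$. Since $B$ is a right coideal, $K_1$ is $B$-linear. So is $L_M=S_{W,M}K_1S_{M,V}$ for every $M$. The space $M\tp N$ is $\p^-$-stable and generates $M\tp V$ over $U$. As $U=B\p^-$, it generates $M\tp V$ over $B$.

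Only the terms of $\Theta$ of degree zero contribute to $L_M$ on $M\tp N$. On $M\tp N_\nu$ the first leg of $L$ thus consists of elements
$$
y\,k_{-\theta\nu+\bt}\,x\,k_{-\nu},\qquad y\in U_X^-,\quad x\in U^+_{X,\bt}.
$$
They lie in $B^{(0)}$, because $\nu+\theta\nu$ and $2\bt$ belong to $\tf$. Consequently the $B$-linear maps $L_{W'}K_1'$ and $K'_1L_{V'}$ agree on $V'\tp N$. Hence they agree everywhere, which is \eqref{mRE}.

\emph{Step 3.} We show that $K$ matches the $U$-submodules of $V$ with those of $W$. Take for $N'$ the one-dimensional module of weight $\eta\in\tf^\perp$. Let $v'\in V'$ and $w'=K'v'\in W'$ be the extreme vectors, of weights $\eta$ and $-\eta$. Rewrite \eqref{mRE} as $GK_1=K_1H$, where
$$
G=S_{W,W'}^{-1}K'_1S_{W,V'},\qquad H=S_{W',V}K'_1S_{V',V}^{-1}.
$$
View $G\colon W\tp V'\to W\tp W'$ and $H\colon V\tp V'\to V\tp W'$ as matrices of operators on $W$ and $V$. By naturality of the braiding, the entries of $G^{\pm1}$ and $H^{\pm1}$ preserve all submodules.

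The entry of $G$ from $v'$ to $w'$ is $k_{-2\eta}$. Indeed, $v'$ is a lowest vector, and the higher terms of $\Theta^{-1}$ lower the weight of $w'$, so only the Cartan factors contribute. In the same way, the entry of $H^{-1}$ from $w'$ to $v'$ is $k_{-2\eta}$.

Let $V_0\subset V$ be a submodule. From $GK_1=K_1H$ we see that $KV_0$ is stable under all $k_{-2\eta}$. It is also stable under $B$, hence under $k_\mu$ for all $\mu\in\h^*$. So it is a sum of weight spaces and is stable under the homogeneous components of the $B_i$. The elements $F_i$ and $u_i$ generate $U$ together with $\lv$, by Lemma \ref{levi}. Thus $KV_0$ is a submodule. The equality $H^{-1}K_1^{-1}=K_1^{-1}G^{-1}$ shows likewise that $K^{-1}$ takes submodules to submodules. Therefore $K$ descends to the simple quotients, and \eqref{mRE} descends with it.
\end{proof}

\subsection{Classification of K-matrices}

\begin{thm}\label{main}
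Let $V$ and $W$ be faithful simple modules of lowest and of highest weight, respectively. The K-matrices $V\to W$, up to scalar factors, are in bijection with the admissible Satake data $(\theta,c,s)$ such that $\theta$ takes the weights of $V$ onto the weights of $W$.

The K-matrix of a datum is, up to a factor, the only $B$-linear map $V\to W$ that takes $V[0]$ onto $W[0]$. It is even if and only if $s_i=0$ for all odd $i$. Its isotropy subalgebra is $B+B\sigma$ if it is even, and $B$ otherwise.
\end{thm}
\begin{proof}
Propositions \ref{theta} and \ref{datum} attach a datum of the required kind to each K-matrix. Conversely, take such a datum. Since $\theta$ reverses the degree, it maps the weights of $N=V[0]$ onto those of $W[0]$. It acts on them by a translation, so they are bounded both above and below. Thus $N$ is finite dimensional and $W[0]\simeq N^\theta$. So $V=V(N)$ and $W=W(N)$, and $K=K^N$ is a K-matrix by \eqref{mRE}.

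A $B^{(0)}$-linear bijection $N\to N^\theta$ is a scalar, because it preserves the line killed by the black $F_j$ and this line generates $N$. As $V=BN$, every $B$-linear map that takes $V[0]$ onto $W[0]$ is a multiple of $K^N$. By Proposition \ref{datum}, this applies to every K-matrix with the given datum.

We must check that the datum of $K=K^N$ is the given one. By the uniqueness in Proposition \ref{datum}, it suffices to show that $\mu\in\tf^\perp$ and $k_\mu\in B_K$ imply $\mu=0$. Suppose that $(\mu,\al_i)\neq0$; then $i$ is white. Conjugation by $k_\mu$ has distinct eigenvalues on the three summands of $B_i$, so $F_i\in B_K$. Then
$$
F_iW[\geq-n]=KF_iV[\leq n]\subset W[\geq-n+1]
$$
for all $n$. So $F_iW=0$, contrary to faithfulness. Thus $\mu$ is orthogonal to $Q$. For a weight $\nu$ of $N$, the equality $Kk_\mu=k_\mu K$ gives $(\mu,\nu)=(\mu,\theta\nu)=-(\mu,\nu)$. Hence $\mu$ is orthogonal to all weights of $V$, and $\mu=0$.

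Finally, conjugation by $\sigma$ takes the algebra $B$ to that of the datum with parameters $(-1)^{\bar\al_i}s_i$. By uniqueness, $\sigma K^N\sigma$ is the K-matrix of that datum. It equals $K^N$ exactly when $s_i=0$ for all odd $i$.
\end{proof}

Combining this with Proposition \ref{exist}, we see that a solution in one pair of modules determines solutions in all the others.

\begin{corollary}
Every K-matrix is a multiple of a member of a family $\{K^N\}$, indexed by all finite dimensional simple $\lv$-modules, any two members of which satisfy \eqref{mRE}. For finite dimensional $V=W$, the set of data that classify the K-matrices depends only on which Satake involutions preserve the weights of $V$.
\end{corollary}

\section{Decorated diagrams and selection rules}

Now let $\g$ be a basic Lie superalgebra, with any Borel subalgebra. We include $\mathfrak{gl}(m|n)$ and the simple Lie algebras. For non-isotropic $i$ put $a_{ij}=2(\al_i,\al_j)/(\al_i,\al_i)$ and $q_i=q^{(\al_i,\al_i)/2}$. We write $[m]_v=(v^m-v^{-m})/(v-v^{-1})$.

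\subsection{Serre relations and the rules}

By \cite{Y1,Y2}, see also \cite[Theorem 3.1]{An} and \cite[Section 5]{AA}, the ideal $J$ has a minimal set of homogeneous generators of the following kinds.
\begin{enumerate}
\item[(a)] The squares $f_t^2$ for isotropic $t$; the commutators $f_if_j-\chi_{ij}f_jf_i$ for $i\neq j$ with $(\al_i,\al_j)=0$; the quantum Serre relations of weight $(1-a_{ij})\al_i+\al_j$ for non-isotropic $i$ with $a_{ij}<0$.
\item[(b)] An element of weight $\al_j+2\al_t+\al_k$ for each \emph{balanced chain}. By this we mean an isotropic node $t$ with two non-adjacent neighbours $j,k$ such that $(\al_t,\al_j+\al_k)=0$.
\item[(c)] An element of weight $\al_i+\al_t+\al_{t'}$ for each triangle. At least two nodes of a triangle are isotropic, and the three scalar products along its edges add up to zero.
\item[(d)] An element of weight $\al_i+2\al_j+3\al_t+\al_k$ for each ortho-symplectic subdiagram $\al_i=\zeta-\ve_1$, $\al_j=\ve_1-\ve_2$, $\al_t=\ve_2-\delta$, $\al_k=2\delta$. Here $\zeta$ is a basic weight of either parity.
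\item[(e)] An element of weight $2\al_1+2\al_t+\al_l$ for the simple roots
$$
\al_1=\delta,\quad\al_t=\ve_1-\delta,\quad\al_l=\ve_2-\ve_1\qquad\text{of }G(3),
$$
and an element of weight $\al_1+2\al_2+2\al_t+\al_l$ for the simple roots
$$
\al_1=\ve_2-\ve_3,\quad\al_2=\ve_3,\quad\al_t=\tfrac12(\ve_1-\ve_2-\ve_3-\delta),\quad\al_l=\delta\qquad\text{of }F(4).
$$
\item[(f)] Some further elements of odd weight.
\end{enumerate}

We set $s_j=0$ for black $j$. By Theorem \ref{main}, even K-matrices correspond to the data with $s_i=0$ for all odd $i$.

\begin{thm}\label{rules}
A Satake datum with $s_i=0$ for all odd $i$ is admissible if and only if it obeys the following rules.
\begin{enumerate}
\item No isotropic node is split.
\item If $\tal_i=\al_j$ with $i\neq j$ and $(\al_i,\al_j)=0$, then $c_i=\chi_{ij}c_j$.
\item If $i,j$ are even split nodes with $a_{ij}\in\{-1,-3\}$, then, with $v=q_i$,
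$$
s_j\prod_{1\leq m\leq-a_{ij},\ m\text{ odd}}\Bigl((2-v^m-v^{-m})s_i^2-(v^2-1)[m]_v^2\,c_i\Bigr)=0 .
$$
\item No non-isotropic white node $i$ has $\tal_i=\al_i+\al_j$ with $a_{ij}=-1$.
\item Let $j,t,k$ be a balanced chain with $t$ white and $j,k$ even. Then $\tal_t\neq\al_t+\al_j+\al_k$. If $\tal_t=\al_t+\al_j$, then $s_k=0$.
\item Let $i,t,t'$ be a triangle with $i$ even and $t$ white. If $\tal_t=\al_{t'}$, then $s_i(c_t-c_{t'})=0$. If $\tal_t=\al_{t'}+\al_i$, then $c_t=c_{t'}$.
\item In the $G(3)$ diagram of {\rm(e)}, if $t$ is white and $\tau=\id$, then $l$ is white and $s_l=0$.
\item In the $F(4)$ diagram of {\rm(e)}, if $t$ is white and $\tau=\id$, then at least one of the following holds:
\begin{itemize}
\item $l$ is white and $s_l=0$;
\item node $1$ is white and node $2$ is black;
\item nodes $1,2$ are white and $s_1\bigl((1-v^{-2})s_2^2+[2]_v^2c_2\bigr)=0$, where $v=q_2$.
\end{itemize}
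\end{enumerate}
\end{thm}

\subsection{Evaluation of the functional}

We collect four consequences of \eqref{b}.

\emph{Weights.} In a contribution to $\varphi(y)$, each letter creates some $F_i$, or annihilates the weight $\tal_i$, or supplies $s_i$. Hence $\varphi(y)=0$ unless $\la=|y|$ lies in the monoid $\Gamma$ generated by all $\al_i+\tal_i$ and by the $\al_i$ with $s_i\neq0$. A weight $\la\in\Gamma$ has the following properties.
\begin{itemize}
\item It is even and satisfies $\theta\la=-\la$. So it is orthogonal to the black roots, and $(\la,\al_i)=(\la,\al_{\tau(i)})$ for white $i$.
\item Its coefficients at $i$ and $\tau(i)$ are equal.
\item A white node $i=\tau(i)$ with an odd coefficient has $s_i\neq0$, so it is even and split.
\end{itemize}

\emph{Black letters.} The functional $\varphi$ kills any word that begins or ends with a black letter. If $j$ is black and $\tal_i=\al_{\tau(i)}+\al_j$, then
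\begin{equation}\label{three}
\varphi(f_if_jf_{\tau(i)})=c_i\,\chi(\al_i,\tal_i)\bigl(1-\chi_{j,\tau(i)}^2\bigr)\neq0 .
\end{equation}

\emph{Split letters.} On a word in split letters, $\varphi$ is a sum over partial matchings of equal letters by arcs. An unmatched letter $i$ contributes $s_i$, and an arc of colour $i$ contributes $-\chi_{ii}c_i$. There is a further factor $\chi_{ij}$ for each unmatched letter $j$ under an arc $i$, and for each pair of crossing arcs $i,j$. Each pair of nested arcs gives $\chi_{ij}^2$. These weights are invariant under reversal of the word.

\emph{Arms.} Let $t=\tau(t)$ be white with $s_t=0$. Let $Y$ be a set of nodes and $l$ an even node orthogonal to it. Assume that $\theta$ preserves the spans of $Y$ and of $\al_l$, and that $\tal_t$ is supported on $Y\cup\{t,l\}$. For words $y_a$ in the letters of $Y$ and powers $z_a$ of $f_l$, put
$$
(y_0f_ty_1f_ty_2)\circ(z_0f_tz_1f_tz_2)=y_0z_0\,f_t\,y_1z_1\,f_t\,y_2z_2 .
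$$
The operators \eqref{b} for $Y$ commute with those for $l$. The creation and the annihilation of $F_t$ are products of a part for $Y$ and a part for $l$. Hence, up to a non-zero constant,
\begin{equation}\label{arms}
\varphi(p_Y\circ p_l)=\varphi_Y(p_Y)\,\varphi_l(p_l),
\end{equation}
where the two factors are computed in the diagrams $Y\cup\{t\}$ and $\{l,t\}$. We apply this to
$$
p_l=f_lf_t^2-(\chi_{lt}+\chi_{lt}^{-1})f_tf_lf_t+f_t^2f_l .
$$
If $l$ is black and $\al_t+\al_l$ is the highest weight of its arm, then $\varphi_l(p_l)\neq0$ by \eqref{three}. If $l$ is split, then $\varphi_l(p_l)$ is a non-zero multiple of $s_l(1-\chi_{lt}^2)$.

\subsection{Proof of Theorem \ref{rules}}

By Theorem \ref{flat}, it is enough to evaluate $\varphi$ on those generators $p$ whose weight $\la$ lies in $\Gamma$. This excludes (f).

\emph{Kind (a).} The weight $2\al_t$ lies in $\Gamma$ only if $t$ is split, and then $\varphi(f_t^2)=c_t\neq0$. This is rule 1, which we assume from now on.

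For a commutator, either $s_is_j\neq0$ and $\varphi(p)=0$, or $\tal_i=\al_j$ and $\varphi(p)=c_j-\chi_{ij}c_i$. This is rule 2.

For a Serre relation, the coefficients of $i$ and $j$ differ, so $j$ is black or $s_j\neq0$. If $j$ is black, then $\la\in\Gamma$ forces $a_{ij}=-1$ and $\tal_i=\al_i+\al_j$. Then $\varphi(p)\neq0$ by \eqref{three}, which gives rule 4.

If $s_j\neq0$, then $i$ is split too. It is even, since otherwise $\la$ would be odd. For $a_{ij}=-2$, reversal of words changes the sign of $p$, so $\varphi(p)=0$. Put $v=q_i$, $s=s_i$ and $h=-v^2c_i$. For $a_{ij}=-1$,
$$
\varphi(p)/s_j=2(s^2+h)-(v+v^{-1})(s^2+v^{-1}h).
$$
For $a_{ij}=-3$ we have $\varphi(p)/s_j=2\phi_0-2[4]_v\phi_1+(v^4+v^2+2+v^{-2}+v^{-4})\phi_2$, where $\phi_r=\varphi(f_i^{4-r}f_jf_i^r)/s_j$ is given by
\begin{align*}
\phi_0&=s^4+(3+2v^2+v^4)hs^2+(1+v^2+v^4)h^2,\\
\phi_1&=s^4+(2+v^2)hs^2+(v+v^{-1}+v^{-3})h(s^2+h),\\
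\phi_2&=(s^2+h)^2+v^{-1}[2]_v^2hs^2+(v^{-2}+v^{-4})h^2 .
\end{align*}
In both cases $\varphi(p)$ equals the expression in rule 3.

\emph{Kind (b).} Suppose that $t$ is black. Then $j,k$ are not split, so $\la\in\Gamma$ forces $\tal_j=\al_k+2\al_t$. This is impossible, since $\ad(E_t)^2=0$.

So $t=\tau(t)$ is white. By rule 1 it is not split, and we may assume that $j$ is black. Then either $\tal_t=\al_t+\al_j+\al_k$, or $\tal_t=\al_t+\al_j$ and $s_k\neq0$. Orthogonality to $\la$ shows that a black neighbour is non-isotropic with Cartan integer $-1$, so $j,k$ are even. Modulo $f_t^2$ and $f_jf_k-f_kf_j$, the element $p_j\circ p_k$ is a non-zero multiple of the usual relation
$$
f_jf_tf_kf_t+f_tf_kf_tf_j+f_kf_tf_jf_t+f_tf_jf_tf_k-(\chi_{kt}+\chi_{kt}^{-1})f_tf_jf_kf_t .
$$
We take it as the generator. In both cases $\varphi(p_j\circ p_k)\neq0$ by \eqref{arms}. This gives rule 5.

\emph{Kind (c).} The scalar product of $\la$ with an isotropic node is minus the product along the opposite edge, so it is non-zero. Hence the isotropic nodes are white. Having coefficient one, they are moved by $\tau$. So there are exactly two of them, $t$ and $t'=\tau(t)$. Either $s_i\neq0$ and $\tal_t=\al_{t'}$, or $i$ is black and $\tal_t=\al_{t'}+\al_i$. In both cases $i$ is even.

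From $(\la,\al_t)=(\la,\al_{t'})$ we get $\chi_{it}=\chi_{it'}$. Denote this number by $v^{-1}$, so that $\chi_{tt'}=-v^2$. The relation is
$$
p=(f_tf_{t'}-f_{t'}f_t)f_i+f_i(f_tf_{t'}-f_{t'}f_t)-(v+v^{-1})(f_tf_if_{t'}-f_{t'}f_if_t).
$$
In the first case $\varphi(p)=(v^2-1)s_i(c_t-c_{t'})$. In the second, \eqref{three} shows that $\varphi(p)$ is a non-zero multiple of $c_t-c_{t'}$. This is rule 6.

\emph{Kind (d).} Normalize $(\ve_1,\ve_1)=1$. Then $(\la,\al_k)=2$ and $(\la,\al_i)\in\{0,-2\}$. The node $t$ is odd and is the only one with coefficient $3$, so it must be black. The node $k$ is white, and it is not split because it is adjacent to $t$. Hence $\tau(k)=i$, which contradicts $(\la,\al_k)\neq(\la,\al_i)$. So $\la\notin\Gamma$.

\emph{Kind (e).} Here $\la$ is orthogonal to all simple roots except $\al_t$. If $\la\in\Gamma$, then $t=\tau(t)$ is white. The coefficients of $\la$ allow only one non-trivial $\tau$, namely $1\leftrightarrow l$ in $F(4)$. That would give $\theta\al_1=-\al_l$, although these roots have different lengths. So $\tau=\id$.

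Let $Y=\{1\}$ for $G(3)$ and $Y=\{1,2\}$ for $F(4)$. Apply Lemma \ref{levi} to the subdiagram $Y\cup\{l\}$, and let $\Mc$ be the module generated by $E_t$. Modulo the relations containing $f_t$ at most once, those containing it twice are generated by the kernel of the multiplication $\Mc\tp\Mc\to U^+$. The module $\Mc\tp\Mc$ is completely reducible, the Levi subalgebra being of type $\mathfrak{osp}(1|2)\oplus\mathfrak{sl}(2)$ or $\mathfrak{so}(5)\oplus\mathfrak{sl}(2)$. So a minimal generator of weight $\la$ may be taken to be its invariant vector. As $\Mc$ is an outer tensor product, this vector is $p_Y\circ p_l$, where $p_Y$ is the invariant for $Y$ alone. By \eqref{arms} it remains to compute $\varphi_Y(p_Y)$.

Write $\ad_ay=f_ay-\chi(\al_a,|y|)yf_a$ and $m_0=f_t$. When $Y$ is black, only the words that begin and end with $f_t$ contribute. In the computations below, the only such word is $f_tf_1^2f_t$ or $f_tf_2f_1f_2f_t$, and $\varphi_Y$ is non-zero on it by the simplicity in Lemma \ref{levi}. When $Y$ is white, we use the sum over matchings.

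For $G(3)$, put $\xi=\chi_{11}=\chi_{1t}^{-1}$, $m_1=\ad_1m_0$ and $m_2=\ad_1m_1$. The equation $\ad_1p_Y=0$ gives
$$
p_Y=m_2m_0-\xi m_1m_1+\xi m_0m_2 .
$$
Up to a non-zero factor in each row, the values of $\varphi_Y$ are as follows.
$$
\begin{array}{l|ccc|c}
\text{node }1&m_2m_0&m_1m_1&m_0m_2&p_Y\\\hline
\text{black}&\xi^{-1}&-\xi^{-1}&1&\xi^{-1}+1+\xi\\
\text{white}&1-\xi^{-1}&\xi^{-1}&0&-\xi^{-1}
\end{array}
$$
Both totals are non-zero. So $\varphi(p)=0$ if and only if $\varphi_l(p_l)=0$, which is rule 7.

For $F(4)$, put $v=q_2$, so that $\chi_{2t}=v^{-1}$ and $\chi_{12}=v^{-2}$. With $m_1=\ad_2m_0$, $m_2=\ad_1m_1$ and $m_3=\ad_2m_2$, the equations $\ad_1p_Y=\ad_2p_Y=0$ give
$$
p_Y=m_3m_0-vm_2m_1+v^3m_1m_2-v^4m_0m_3 .
$$
If node $1$ is white and node $2$ is black, then $\la\notin\Gamma$. If node $1$ is black and node $2$ is white, the arc joining the two letters $f_2$ must enclose $f_1$. This contributes a non-zero constant as in \eqref{three}, and the factors for crossing and nesting with the arc of $t$ are unchanged. Up to a non-zero factor in each row we obtain
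$$
\begin{array}{l|cccc}
\text{nodes }1,2&m_3m_0&m_2m_1&m_1m_2&m_0m_3\\\hline
\text{black, black}&-v^{-4}&v^{-3}&-v^{-1}&1\\
\text{black, white}&1+v^{-4}&-v^{-3}&v^{-1}&0\\
\text{white, white}&s_1\bigl((1-v^{-2})s_2^2+(1+v^{-2})c_2\bigr)&-[2]_vs_1c_2&0&0
\end{array}
$$
The corresponding values of $\varphi_Y(p_Y)$ are
$$
-(v+v^{-1})(v^3+v^{-3}),\qquad v^{-1}[4]_v,\qquad s_1\bigl((1-v^{-2})s_2^2+[2]_v^2c_2\bigr).
$$
The first two are non-zero. Together with \eqref{arms} this gives rule 8 and completes the proof. \qed

\begin{remark}
Rules 1 and 4 and the first half of rule 5 correspond to the subdiagrams discarded in \cite{AMS}. For a simple Lie algebra only rules 2--4 remain, and rule 4 is the defining condition of a generalized Satake diagram \cite{RV}. With $s=0$, the only conditions on $c$ are the equalities in rules 2 and 6, which can always be met. In particular, the diagrams of type II in \cite{AMS} carry K-matrices in every rank.
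\end{remark}

\begin{remark}
Rule 1 is special to even K-matrices. At a split isotropic node $t$ one has $\varphi(f_t^2)=c_t+s_t^2$, so this relation holds when $s_t^2=-c_t$. Thus a diagram that is discarded classically can support a non-even K-matrix. Examples of general linear type were found in \cite{AM,AMS3}. Theorem \ref{main} places the invertible ones in the same classification as the even solutions.
\end{remark}

\end{document}
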